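\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill\nobreak$\Box$\par\bigbreak}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\setcounter{tocdepth}{1}
\title{Finite complete sets and the order of a self-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any field, a non-finitary self-correspondence on a curve has at most two irreducible finite \'etale complete sets. When it has two, it is semi-conjugate to multiplications on $\P^1$ and has no other irreducible finite complete set; in characteristic zero we bound the size of the two sets. We then prove an analogue of Jordan's theorem in characteristic zero: up to a map of bounded degree, a finitary self-correspondence of large order comes from a finite group acting on a curve of genus $0$ or $1$. It follows that over a number field the order is bounded in terms of degrees and genera alone, and that one can decide whether a self-correspondence is finitary.
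\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a curve of genus $g$ over a field $k$; curves are smooth, proper and geometrically connected. A {\it self-correspondence} on $C$, in the sense of Bella\"iche \cite{Be}, consists of a finite disjoint union $D=\coprod_i D_i$ of curves and two morphisms $\pi_1,\pi_2:D\to C$ that are non-constant and separable on each $D_i$. We regard a point $z\in D(\bar k)$ as an edge from $\pi_1(z)$ to $\pi_2(z)$, and write $e_{1,z},e_{2,z}$ for the ramification indices of $\pi_1,\pi_2$ at $z$. A subset of $C(\bar k)$ is {\it complete} if it is a union of connected components of this graph, and {\it irreducible} if it is a single component. The {\it exceptional set} $E$ is the union of the finite complete sets.

A finite complete set is {\it consistent} if it is the support of an effective divisor $\Delta$ with $\pi_1^*\Delta=\pi_2^*\Delta$. This holds if all its edges are {\it equiramified} ($e_{1,z}=e_{2,z}$), in particular if they are {\it \'etale} ($e_{1,z}=e_{2,z}=1$). A function $h\in k(C)$ is {\it invariant} if $h\circ\pi_1=h\circ\pi_2$, and $D$ is {\it finitary} if there is a non-constant invariant function. The {\it order} of $D$ is then the degree of $k(C)$ over the field of invariant functions. In characteristic zero we measure the ramification of $D$ by
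$$R=\sum_{z\in D(\bar k)}(e_{1,z}+e_{2,z}-2),$$
which Hurwitz's formula expresses in terms of degrees and genera.

\par\bigskip
This article is about the number and the size of finite complete sets. Bella\"iche proved that a non-finitary self-correspondence has finitely many of them \cite[Theorem 1]{Be}; see \cite{BMT} for higher dimension. He also proved that in characteristic zero at most two irreducible ones are \'etale \cite[Theorem 2]{Be}. In characteristic $p$, his argument deduces from three such sets only that a certain trace operator satisfies a polynomial equation. This is weaker than being finitary, since that operator vanishes for the union of $p$ copies of any $D$. The bound was known in characteristic $p$ when $C=\P^1$, when $k$ is algebraic over a finite field, and when $D$ is symmetric (\cite[\S2.3]{Be}, the last case by \cite{Kr}).

Less is known about size. For non-finitary $D$, the problem of bounding $|E|$ is raised in \cite[\S2.4.1]{Be}, where a special case on $\P^1$ is derived from a theorem of Pakovich; see also \cite[Problem 1]{Bu2}. For finitary $D$, Piene and Shapiro \cite{PS} give an effective test for the order to be at most a prescribed integer, but no bound for the order itself. Such a bound is what is needed to decide whether two subfields of a function field have a non-constant element in common, a question studied in \cite{Fr,Bu1}. The question is understood for polynomials \cite{BWZ} and in bi-degree $(2,2)$ \cite[Remark 5.1]{HS}. It also arises in the enumeration of lattice walks with large steps, where only a semi-algorithm has been available \cite{BBM,BH}.

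\par\medskip
Our first result removes the hypothesis on the characteristic and describes the case of equality (see Theorem~\ref{two}).

\begin{itheorem}
Over any field, a non-finitary self-correspondence has at most two consistent irreducible finite complete sets. If it has two, $S$ and $S'$, then $E=S\cup S'$, and $S$, $S'$ are the sets of zeros and of poles of a function $h\in\bar k(C)$ satisfying $h\circ\pi_2=\lambda_i\,h\circ\pi_1$ on $D_i$, with $\lambda_i\in\bar k^*$.
\end{itheorem}

The bound is attained by $x\mapsto\lambda x$ on $\P^1$ when $\lambda$ is not a root of unity. The proof is short. It adapts to self-correspondences Krishnamoorthy's study of invariant line bundles on correspondences without a core \cite{Kr}. In the case of equality we can also bound the size (see Theorem~\ref{size}).

\begin{itheorem}
In characteristic zero, a non-finitary self-correspondence with two consistent irreducible finite complete sets satisfies $|E|\le 2+R^2\log_2(R+1)$.
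\end{itheorem}

\par\medskip
The order of a finitary self-correspondence cannot be bounded in terms of $g$ and $R$, because rotations of $\P^1$ and translations of elliptic curves can have any finite order. Our next result says that these account for all examples of large order (see Theorem~\ref{jordan}). Put
$$B=10^{15}(R+1)^9+504(R+1)g.$$

\begin{itheorem}
Let $k$ be algebraically closed of characteristic zero. Let $D$ be finitary, and let $h:C\to Y$ be the map defined by its field of invariant functions. If $\deg h>B$, then $h=h_0\circ f$, where $\deg f\le B$ and the Galois closure of $h_0$ has genus $0$ or $1$.
\end{itheorem}

Here is the idea. The self-correspondence makes the generic fiber of $h$ into a connected vertex-transitive graph. The cycle length of a local monodromy is a function on this graph, and it can jump only across edges that come from ramified points of $D$. An isoperimetric theorem of DeVos and Mohar \cite{DM} then shows that either the graph resembles a long circuit, or $h$ is ramified almost uniformly above every point. In the second case Hurwitz's formula forces a spherical or Euclidean signature, a mechanism familiar from the study of covers of small genus (see e.g.\ \cite{NZ}). We obtain $f$ by dividing out the permutations that measure the failure of uniformity, which have small support.

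Combining this with Merel's theorem, we get (see Theorem~\ref{uniform} and Corollary~\ref{decide}):

\begin{itheorem}
The order of a finitary self-correspondence defined over a number field of degree $n$ is bounded by a computable function of $n$, $\deg\pi_1$, $g$ and $R$. Over finitely generated fields of characteristic zero, it is decidable whether a self-correspondence is finitary.
\end{itheorem}

One case of the problem of size is not settled here. We have no bound for $|E|$ when $D$ is non-finitary and has at most one consistent irreducible finite complete set; see Question~\ref{open}.

\tableofcontents

\section{Self-correspondences and their graphs}

Being finitary is unaffected by extension of the ground field \cite[\S2.2]{Be}. Until \S\ref{arith} we therefore assume that $k$ is algebraically closed.

\subsection{Consistent sets}
A divisor $\Delta=\sum_x n_x[x]$ on $C$ is {\it invariant} if $\pi_1^*\Delta=\pi_2^*\Delta$, that is, if $e_{1,z}n_{\pi_1(z)}=e_{2,z}n_{\pi_2(z)}$ for every edge $z$. The consistent sets are the supports of the effective invariant divisors; they are called {\it consistently ramified} in \cite[\S2.3]{Be}. If a non-empty one exists, then $\pi_1$ and $\pi_2$ have the same degree on each $D_i$.

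We shall use twice the following observation. If $T$ is complete, then for every $i$ each point of $T$ is the source of an edge of $D_i$, and the target of that edge lies in $T$.

\subsection{The generic graph over a base}\label{generic}
Assume that $k$ has characteristic zero, and fix a curve $Y$. A {\it cover} of $Y$ is a finite disjoint union of curves $X$ with a finite morphism to $Y$. Let $\Omega(X)$ be its geometric generic fiber. The functor $\Omega$ identifies covers with finite sets carrying a continuous action of the absolute Galois group of $k(Y)$.

For $y\in Y$, let $\sigma_y$ be a topological generator of an inertia group at $y$. The cycles of $\sigma_y$ on $\Omega(X)$ correspond to the points of $X$ above $y$, and their lengths are the ramification indices. We write $\ell_y(v)$ for the length of the cycle through $v$.

Two morphisms of covers $\pi_1,\pi_2:W\to X$ define a finite graph with vertices $\Omega(X)$ and edges $\Omega(W)$, on which the Galois group acts by automorphisms. If an edge $\varepsilon$ from $v$ to $v'$ lies in the cycle corresponding to $z\in W$, then
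\begin{equation}\label{lengths}
\ell_y(\varepsilon)=e_{1,z}\,\ell_y(v)=e_{2,z}\,\ell_y(v').
\end{equation}
The set of connected components of the graph is of the form $\Omega(X^\natural)$ for a cover $X^\natural$. The natural map $X\to X^\natural$ has the same composition with $\pi_1$ and with $\pi_2$.

\subsection{The order}\label{order}
Let $D$ be finitary, in characteristic zero. Its invariant functions form the function field of a curve $Y$, and we get a map $h:C\to Y$ whose degree $m$ is the order of $D$. Every irreducible complete set lies in a fiber of $h$, so it has at most $m$ elements.

Apply \S\ref{generic} to $\pi_1,\pi_2:D\to C$ over $Y$. Functions on $C^\natural$ are invariant, so $C^\natural=Y$. We obtain a {\it connected} graph $\Omega$ with $m$ vertices, on which the monodromy group $G$ of $h$ acts transitively by automorphisms. We shall ignore the orientation of its edges.

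\section{Finite complete sets}

\subsection{The number of consistent sets}
In this subsection the characteristic is arbitrary. Let $J$ and $J_i$ be the Jacobians of $C$ and $D_i$, and let
$$u=\pi_1^*-\pi_2^*:J\longrightarrow\prod_iJ_i.$$

\begin{lemma}\label{kernel}
If $D$ is not finitary and has a non-empty finite complete set $T$, then the kernel of $u$ is finite.
\end{lemma}
\begin{pf}
The dual of $u$ is $u'=\pi_{1*}-\pi_{2*}:\prod_iJ_i\to J$, and the images of $u$ and $u'$ have the same dimension. Suppose that $u$ has infinite kernel. Then the abelian variety $A=J/\operatorname{im}u'$ is not zero. Let $\varphi:C\to A$ be an Abel--Jacobi map followed by the projection. It is not constant, because its image generates $A$.

For $z,z'\in D_i$, the class $u'([z]-[z'])$ vanishes in $A$. This means that $\varphi\circ\pi_2-\varphi\circ\pi_1$ is a constant $a_i$ on $D_i$. The finite set $\varphi(T)$ is stable under translation by $a_i$, so there is an $n\ge1$ with $na_i=0$ for all $i$. The map $n\varphi$ is non-constant and satisfies $n\varphi\circ\pi_1=n\varphi\circ\pi_2$. Composing it with a non-constant function on its image shows that $D$ is finitary, a contradiction.
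\end{pf}

\begin{theorem}\label{two}
Let $D$ be non-finitary, with two distinct consistent irreducible finite complete sets $S$ and $S'$. There exist $h\in k(C)$ and constants $\lambda_i\in k^*$, not all roots of unity, such that
$$h^{-1}(0)=S,\qquad h^{-1}(\infty)=S',\qquad h\circ\pi_2=\lambda_i\,h\circ\pi_1\ \text{ on }D_i.$$
Moreover $E=S\cup S'$.
\end{theorem}
\begin{pf}
Choose effective invariant divisors $\Delta,\Delta'$ with supports $S,S'$. Replacing them by multiples, we may assume that they have the same degree. The class of $\Delta-\Delta'$ lies in the kernel of $u$, so it is torsion by Lemma~\ref{kernel}. Let $h$ be a function whose divisor is a positive multiple of $\Delta-\Delta'$.

The functions $h\circ\pi_1$ and $h\circ\pi_2$ have the same divisor, so their ratio is a constant $\lambda_i$ on each $D_i$. Some $\lambda_i$ is not a root of unity, since otherwise a power of $h$ would be invariant. If $T$ is a finite complete set, then $h(T)$ is finite and stable under multiplication by this $\lambda_i$. Hence $h(T)\subset\{0,\infty\}$.
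\end{pf}

\begin{remark}
Let $t$ be the number of edges that are not equiramified. An irreducible finite complete set that is not consistent contains one of them. So a non-finitary $D$ has at most $\max(2,t+1)$ irreducible finite complete sets. This is an effective form of \cite[Theorem 1]{Be}, and its proof does not use the Mordell--Weil--N\'eron theorem.
\end{remark}

\subsection{The size of the exceptional set}

\begin{theorem}\label{size}
In the situation of Theorem~\ref{two}, assume that $k$ has characteristic zero. Then $|E|\le2+R^2\log_2(R+1)$.
\end{theorem}
\begin{pf}
Replace $D$ by a component $D_i$ for which $\lambda=\lambda_i$ is not a root of unity. This does not increase $R$, and $E=h^{-1}(\{0,\infty\})$ remains complete. Let $d=\deg\pi_1=\deg\pi_2$. For $y\in k^*$, put
$$r(y)=\deg h-|h^{-1}(y)|,\qquad R_y=\sum_{h(\pi_1(z))=y}(e_{1,z}+e_{2,z}-2).$$
Hurwitz's formula for $h$ reads
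\begin{equation}\label{hurwitzE}
|E|=2-2g+\sum_{y\in k^*}r(y).
\end{equation}

The edges with source in $h^{-1}(y)$ are exactly those with target in $h^{-1}(\lambda y)$. Summing $e_{1,z}-e_{2,z}$ over them gives $d\,|r(\lambda y)-r(y)|\le R_y$. Since $r(\lambda^jy)=0$ for $j\gg0$ and for $j\ll0$, we deduce that
\begin{equation}\label{rsmall}
r(y)\le R/2\quad\text{for all }y\in k^*.
\end{equation}
This proves the theorem if $R\le1$. From now on let $R\ge2$ and $n=\lfloor\log_2R\rfloor+1$, so that $2^n>R$ and $n\le2\log_2R$.

Suppose first that for every $y$ with $r(y)>0$ there is a $j$ with $0\le j<n$ and $R_{\lambda^jy}>0$. Then there are at most $nR$ such $y$. By (\ref{hurwitzE}) and (\ref{rsmall}) we get $|E|\le2+nR^2/2$, as required.

\par\medskip
Otherwise, fix $y$ with $r(y)>0$ and $R_{\lambda^jy}=0$ for $0\le j<n$. For $j\ge0$, let $K_j$ be the set of $\phi_0\in k(C)$ for which there exist $\phi_1,\dots,\phi_j\in k(C)$ with
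$$\phi_a\circ\pi_1=\phi_{a+1}\circ\pi_2\qquad(0\le a<j).$$
The $K_j$ form a decreasing sequence of fields containing $k(h)$, with $K_0=k(C)$. We claim that
\begin{equation}\label{width}
[k(C):K_n]\le R.
\end{equation}

Let $X$ be the disjoint union of copies $C_0,\dots,C_n$ of $C$, where $C_j$ maps to $\P^1$ by $\lambda^{-j}h$. Let $W$ be the disjoint union of $n$ copies of $D$, the $j$-th one mapping to $C_j$ by $\pi_1$ and to $C_{j+1}$ by $\pi_2$. Consider the graph of \S\ref{generic} for these covers of $\P^1$. Each of its components meets $\Omega(C_0)$, so $X^\natural$ is connected, and the map $C_0\to X^\natural$ identifies $k(X^\natural)$ with a subfield of $K_n$. The degree of this map is the number of vertices of $\Omega(C_0)$ in any one component.

All points of $W$ above $y$ are \'etale, so by (\ref{lengths}) the function $\ell_y$ is constant on each component. As $r(y)>0$, some component consists entirely of vertices moved by $\sigma_y$. But $\sigma_y$ moves at most $2r(y)\le R$ elements of $\Omega(C_0)$. This proves (\ref{width}).

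Since $R<2^n$, it follows that $K_{j+1}=K_j$ for some $j<n$. The map $\phi_0\mapsto\phi_1$ is then a $k$-endomorphism of the field $K_j$ that sends $h$ to $\lambda^{-1}h$. It preserves $k(h)$, so it is an automorphism by comparison of degrees, and it has infinite order. Let $f:C\to Z$ be the map defined by $K_j$. We have $\deg f\le R$, and $f\circ\pi_1=\alpha\circ f\circ\pi_2$ for an automorphism $\alpha$ of $Z$ of infinite order. Such an automorphism has at most two periodic points, and none unless $Z=\P^1$. The finite set $f(E)$ is stable under $\alpha$, so $|E|\le2R$, which is within the stated bound.
\end{pf}

\begin{example}
No bound can grow more slowly than linearly in $R$. Let $\lambda\in k^*$ have infinite order, and for $n\ge1$ let $C_n$ be the curve defined by $u_j^2=t-\lambda^j$, $1\le j\le n$. Take $C=C_n$ and $D=C_{n+1}$. Let $\pi_1$ forget $u_{n+1}$, and let
$$\pi_2(t,u_1,\dots,u_{n+1})=(t/\lambda,\,u_2/\sqrt\lambda,\dots,u_{n+1}/\sqrt\lambda).$$
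This is a non-finitary self-correspondence with $R=2^{n+1}$. The fibers of $t$ above $0$ and $\infty$ are \'etale complete sets, and $|E|=2^n+2^{n-1}=3R/4$.
\end{example}

\section{Finitary self-correspondences}

Throughout this section the characteristic is zero.

\subsection{Two lemmas on graphs}
For a set $A$ of vertices of a graph, let $\partial A$ be the set of vertices outside $A$ that have a neighbor in $A$, and let $\delta(A)$ be the number of edges with exactly one end in $A$. Thus $|\partial A|\le\delta(A)$. A {\it ring structure of width $w$} is a partition of the vertices into blocks of size $w$, together with an arrangement of the blocks in a circuit, both preserved by all automorphisms of the graph.

We quote two results. Let $\Omega$ be a finite connected vertex-transitive graph, let $A$ be a non-empty set of at most half of its vertices, and put $a=|\partial A|$.
\begin{itemize}
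\item (Babai--Szegedy \cite{BS}; see \cite[Theorem 1.11]{DM}.) One has $|A|\le a(\operatorname{diam}\Omega+1)$.
\item (DeVos--Mohar \cite[Theorem 1.9]{DM}.) If the subgraph induced on $A\cup\partial A$ is connected and $\operatorname{diam}\Omega\ge31(a+1)^2$, then either $|A|\le2a^3+a^2$, or $\Omega$ has a ring structure of width at most $a/2$.
\end{itemize}

\begin{lemma}\label{iso}
Let $\Omega$ be a finite connected vertex-transitive graph with no ring structure of width at most $\rho/2$. If $|A|\le|\Omega|/2$ and $\delta(A)\le\rho$, then $|A|\le31(\rho+1)^2\,\delta(A)$.
\end{lemma}
\begin{pf}
The connected components of $A\cup\partial A$ have the form $A_j\cup\partial A_j$, where the $A_j$ partition $A$ and $\delta(A)=\sum\delta(A_j)$. We may therefore assume that $A\cup\partial A$ is connected. Apply the first result if $\operatorname{diam}\Omega<31(a+1)^2$, and the second otherwise. In both cases $|A|\le31a(a+1)^2$.
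\end{pf}

The second lemma uses the following fact, due to Babai \cite{Ba} and, for doubly transitive groups, to Bochert (see \cite[\S\S5.3--5.4]{DiMo}). In a primitive permutation group of degree $n$ that does not contain the alternating group $\mathfrak A_n$, every non-trivial element moves at least $(\sqrt n-1)/2$ points.

\begin{lemma}\label{support}
Let $s\ge2$, and let $\Omega$ be a finite connected graph in which each vertex has at most $2s$ neighbors. Let $N$ be a group of automorphisms of $\Omega$, generated by elements that each move at most $s$ vertices. Then every orbit of $N$ has at most $s(2s+1)^2$ elements.
\end{lemma}
\begin{pf}
Let $O$ be an orbit with $|O|>1$. Partition it into $n\ge2$ blocks that $N$ permutes primitively. Some generator acts non-trivially on the blocks. It moves at most $s$ vertices, so each block has at most $s$ elements, and it moves at most $s$ blocks. It suffices to show that $n\le(2s+1)^2$.

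Suppose not. Then the image of $N$ in the symmetric group on the blocks contains $\mathfrak A_n$. Fix a vertex $v\in O$, lying in the block $b$, and let $\mathfrak A\simeq\mathfrak A_{n-1}$ be the alternating group on the other blocks. Call a subgroup of $N$ {\it large} if its image contains $\mathfrak A$. The group $\mathfrak A$ has no proper subgroup of index less than $n-1$. Hence a subgroup of index at most $2s$ in a large subgroup is large.

The stabilizer of $b$ is large, and so the stabilizer $N_v$ is large. If $w$ and $w'$ are neighbors, then $N_w\cap N_{w'}$ has index at most $2s$ in $N_w$. By connectedness, $N_w$ is large for every vertex $w$. This is absurd for $w\in O$ outside $b$, since $\mathfrak A$ does not fix the block of $w$.
\end{pf}

\subsection{Self-correspondences of large order}
We keep the notation $h$, $Y$, $m$, $\Omega$, $G$ of \S\ref{order}, and write $g_Y$ for the genus of $Y$. Given integers $\nu_y\ge1$, almost all equal to $1$, put
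$$\chi(\nu)=2g_Y-2+\sum_{y\in Y}\Big(1-\frac1{\nu_y}\Big).$$
Recall Hurwitz's observation that $\chi(\nu)>0$ implies $\chi(\nu)\ge1/42$. A connected Galois cover of $Y$ with ramification indices $\nu_y$ has genus at most $1$ exactly when $\chi(\nu)\le0$.

\begin{theorem}\label{jordan}
If $m>B=10^{15}(R+1)^9+504(R+1)g$, then $h$ factors as
$$C\xrightarrow{\ f\ }Y'\xrightarrow{\ h_0\ }Y,$$
where $\deg f\le B$ and the Galois closure of $h_0$ has genus at most $1$.
\end{theorem}
\begin{pf}
A factorization of $h$ amounts to a $G$-stable partition of $\Omega$, and $\deg f$ is the size of its blocks. Put $\kappa=31(12R+1)^2$ and $s=12\kappa R$. Since $2s+1\le107136(R+1)^3$, we have
$$B\ \ge\ \max\big\{\,s(2s+1)^2,\ \ 42(2g+s),\ \ 6R(84g+86)\,\big\}.$$

\par\medskip
{\it First case: $\Omega$ has a ring structure of width at most $6R$.}
Let $Y'$ correspond to its blocks, and let $L=\deg h_0$ be their number. Then $\deg f\le6R$ and $L>84g+86$. Each $\sigma_y$ acts on the circuit as a rotation or a reflection; let $\nu_y$ be the order of this action. A rotation has $L/\nu_y$ cycles, and a reflection has at most $L/2+1$. If $t$ of the $\sigma_y$ are reflections, then $t\le2\chi(\nu)+4$. As $Y'$ has genus at most $g$, Hurwitz's formula gives
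$$2g-2\ \ge\ L\chi(\nu)-t\ \ge\ (L-2)\chi(\nu)-4.$$
If $\chi(\nu)$ were positive, we would get $L\le84g+86$. Hence $\chi(\nu)\le0$, and the Galois closure of $h_0$ has genus at most $1$.

\par\medskip
{\it Second case: $\Omega$ has no such ring structure.}
Lemma~\ref{iso} then applies with $\rho=12R$. Fix $y\in Y$, and let $R_y$ be the contribution to $R$ of the points of $D$ above $y$. Give each vertex $v$ the color $\min(\ell_y(v),7)$.

Suppose that the two ends of an edge $\varepsilon$ have different colors, and let $z\in D$ correspond to the cycle of $\varepsilon$. One of the ends has cycle length at most $6$, and $e_{1,z}\ne e_{2,z}$ by (\ref{lengths}). Using (\ref{lengths}) again,
$$\ell_y(\varepsilon)\le6\max(e_{1,z},e_{2,z})\le12(e_{1,z}+e_{2,z}-2).$$
Summing over $z$, we see that at most $12R_y$ edges have ends of different colors. So any union $A$ of color classes has $\delta(A)\le12R_y$.

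Since $m>7s$, some color class has more than $s$ elements. By Lemma~\ref{iso} it has more than $m/2$. Let $\nu_y\in\{1,\dots,7\}$ be its color and $X_y$ its complement. Applying Lemma~\ref{iso} to $X_y$ gives $|X_y|\le12\kappa R_y$, whence
$$\sum_y|X_y|\le s.$$
The permutation $\sigma_y$ has at most $m/\nu_y+|X_y|$ cycles. Hurwitz's formula for $h$ therefore gives $2g-2\ge m\chi(\nu)-s$. As $m>42(2g+s)$, we conclude that $\chi(\nu)\le0$.

If some $\nu_y$ equals $7$, this inequality forces $g_Y=0$, and the list of the $\nu_y>1$ is $(7)$, $(j,7)$ or $(2,2,7)$. In each case $\chi(\nu)\le0$ remains true when the entries $7$ are replaced by arbitrary positive integers.

Let $N$ be the normal subgroup of $G$ generated by the elements $\sigma_y^{\nu_y}$ with $\nu_y\le6$. In $G/N$, the order of $\sigma_y$ divides $\nu_y$ whenever $\nu_y\le6$. By the preceding paragraph, the Galois cover of $Y$ with group $G/N$ has genus at most $1$. Let $Y'$ correspond to the partition of $\Omega$ into orbits of $N$. The Galois closure of $h_0$ is a quotient of that cover, so it has genus at most $1$ too.

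It remains to bound the orbits of $N$, and we may assume that $N\ne1$. The element $\sigma_y^{\nu_y}$ moves only vertices of $X_y$. So $N$ is generated by elements that move at most $s$ vertices, and some $X_y$ is non-empty. A vertex of $X_y$ has at most $|X_y|+12R\le2s$ neighbors, and by transitivity so has every vertex. Lemma~\ref{support} gives $\deg f\le s(2s+1)^2$.
\end{pf}

The proof also gives the following, which we need for questions of rationality.

\begin{scholium}\label{canonical}
The partition of $\Omega$ that defines $f$ is preserved by every automorphism of $\Omega$ that permutes, by conjugation, the inertia subgroups of $G$ and normalizes $G$.
\end{scholium}
\begin{pf}
A ring structure is preserved by all automorphisms. In the second case, $\nu_y$ depends only on the orbit lengths of an inertia group at $y$, so such an automorphism normalizes $N$.
\end{pf}

\subsection{Uniform boundedness}\label{arith}
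Let $K$ be an extension of degree $n$ of $\Q(t_1,\dots,t_r)$, where the $t_j$ are independent variables and $r\ge0$. We shall use Merel's theorem \cite{Me}, in the effective form of \cite{Pa}: the order of the torsion subgroup of an elliptic curve over a number field of degree at most $n$ is bounded by a computable function of $n$.

The same bound holds over $K$. Indeed, an elliptic curve over $K$ spreads out, together with any finite group of $K$-points, over a finite \'etale cover of degree $n$ of a dense open subset of affine $r$-space. Specialize above a rational point of that open set; in characteristic zero, specialization is injective on torsion.

\begin{theorem}\label{uniform}
Let $D$ be a finitary self-correspondence defined over $K$, with $d=\deg\pi_1$. Its order is at most $M(n,d,g,R)$, for a computable function $M$. The components of $D_{\bar K}$ need not be individually defined over $K$.
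\end{theorem}
\begin{pf}
Let $k=\bar K$. Invariance is a $K$-linear condition on functions, and $k(C)=K(C)\otimes_Kk$. So $Y$ and $h$ are defined over $K$. The absolute Galois group of $K(Y)$ acts on the graph $\Omega$, normalizing $G$ and permuting its inertia subgroups.

We may assume that $m>B$. By Scholium~\ref{canonical}, the factorization of Theorem~\ref{jordan} is defined over $K$. Let $\Omega'$ be the quotient graph, whose vertices are the blocks. It is connected, and each vertex has at most $2dB$ neighbors. Let $G'\subset\widehat G'$ be the groups of automorphisms of $\Omega'$ induced by the absolute Galois groups of $k(Y)$ and $K(Y)$. Then $m\le B|G'|$, and $G'$ acts faithfully on the Galois closure $\widetilde Y$ of $h_0$, a curve of genus at most $1$ over $k$.

We may assume that $|G'|>60$. Then $G'$ has an abelian subgroup $T$ of index at most $6$ that is normal in $\widehat G'$. In genus $0$, the group $G'$ is cyclic or dihedral, and we take its largest cyclic subgroup. In genus $1$ we take the translations in $G'$; the non-trivial ones are exactly the elements that lie in no inertia subgroup. We have to bound $|T|$.

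\par\medskip
Fix a vertex $o$ of $\Omega'$, and let $U_j$ be the ball of radius $j$ around it. The group $T$ has at most $6$ orbits and $\Omega'$ is connected, so $U_5$ meets every orbit. As $T$ is abelian, an element of $T$ is determined by its restriction to $U_5$.

Let $T_0$ be the subgroup generated by the $\tau\in T$ with $\tau o\in U_{11}$. A neighbor of a vertex of $U_5$ has the form $\tau v$ with $\tau\in T$ and $v\in U_5$, and then $\tau o\in U_{11}$. Hence $T_0U_5$ contains all neighbors of its vertices, and equals $\Omega'$. For any $\tau\in T$ there is thus a $\tau_0\in T_0$ with $\tau_0^{-1}\tau o\in U_5$. This shows that $T_0=T$.

Let $H\subset\widehat G'$ be the pointwise stabilizer of $U_{16}$. If $\gamma\in H$ and $\tau\in T$ satisfies $\tau o\in U_{11}$, then $\gamma\tau\gamma^{-1}$ and $\tau$ are elements of $T$ that agree on $U_5$, so they are equal. Therefore $H$ centralizes $T$. Moreover $H\cap T=1$, and the index of $H$ in the stabilizer of $o$ is at most $c=\big((2dB+1)^{16}\big)!$.

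\par\medskip
Let $F$ be the fixed field of $H$ in the Galois closure of $K(Y')/K(Y)$. It has degree at most $c$ over $K(Y')$, so its field of constants $K'$ has degree at most $c$ over $K$. Write $F=K'(Z)$ for a curve $Z$ over $K'$. Over $k$, the curve $Z$ is a quotient of $\widetilde Y$, so it has genus at most $1$. The group $T$ acts on $F$ because it centralizes $H$. The action is faithful because $H\cap T=1$, and it fixes $K'$ because $T\subset G'$. So $T$ is a group of $K'$-automorphisms of $Z$.

If $Z$ has genus $1$, a subgroup of index at most $6$ of $T$ acts by translations. It embeds in the group of $K'$-points of the Jacobian of $Z$, and Merel's theorem bounds its order in terms of $nc$.

If $Z$ has genus $0$, then $T$ is a finite abelian subgroup of $\mathrm{PGL}_2(K'')$ for an extension $K''/K'$ of degree at most $2$. It has order $4$ or is cyclic. In the cyclic case $K''$ contains $\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity of order $|T|$. This algebraic number has degree at most $2nc$ over $\Q$, which bounds $|T|$.
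\end{pf}

\begin{cor}\label{decide}
There is an algorithm that decides whether a self-correspondence, given over an explicit finitely generated field of characteristic zero, is finitary.
\end{cor}
\begin{pf}
Compute $M$. Starting from a geometric generic point of $C$, list the points at distance $1,2,\dots$ from it in the graph; this requires only factoring polynomials over finitely generated fields. Stop when the list no longer grows or has more than $M$ elements. In the second case $D$ is not finitary, by Theorem~\ref{uniform}.

In the first case we have found a finite connected component $O$. For a non-constant $\phi\in K(C)$, the coefficients of $\prod_{v\in O}(X-\phi(v))$ lie in $K(C)$ by Galois theory. They are invariant, because the two ends of a generic edge are generic points in the same component. They are not all constant, because $\phi$ is a root. So $D$ is finitary.
\end{pf}

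\subsection{Complements and questions}

\begin{cor}
Let $P(x,y)\in K[x,y]$ be absolutely irreducible and involve both variables. Suppose that there are non-constant rational functions $a,b$ with $a(x)=b(y)$ on the curve $P=0$. Then there are such functions whose degrees are bounded by a computable function of $n$ and $\deg P$. Their existence is decidable.
\end{cor}
\begin{pf}
Let $C$ be the smooth model of $P=0$. Let $D$ be the normalization of the disjoint union of the two fiber products $C\times_{\P^1}C$ formed with the maps $x$ and $y$. The invariant functions of $D$ are the elements of $K(x)\cap K(y)$, and $d$, $g$, $R$ are bounded in terms of $\deg P$. If $D$ is finitary of order $m$, then by L\"uroth's theorem $K(x)\cap K(y)$ is generated by one function $a(x)=b(y)$, and $\deg a,\deg b\le m$. Now apply Theorem~\ref{uniform} and Corollary~\ref{decide}.
\end{pf}

Theorems~\ref{size} and~\ref{jordan} describe the large finite complete sets of every self-correspondence in characteristic zero that has at least two consistent irreducible ones. Both proofs start from a function $h$, which a single set does not provide. We expect the following question to have a positive answer, but we have not proved it.

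\begin{question}\label{open}
In characteristic zero, is $|E|$ bounded in terms of $\deg\pi_1$, $\deg\pi_2$, $g$ and $R$ for every non-finitary self-correspondence?
\end{question}

The answer is positive when $\deg\pi_1\ne\deg\pi_2$, by \cite[\S2.1]{Be}. No bound holds uniformly in all characteristics: the Hecke correspondence of level $2$ on the $j$-line modulo an odd prime $p$ is not finitary, and its supersingular points form a complete set with about $p/12$ elements.

\end{document}
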